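\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\hw}{\mathfrak{h}}
\newcommand{\eqD}{\overset{d}{=}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{The peanosphere correlation for $\kappa>8$\\ from a law of large numbers}
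\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The left and right boundary lengths of a space-filling $\SLE_\kappa$ on an independent $\gamma$-Liouville quantum gravity cone, $\kappa=16/\gamma^2$, form a planar Brownian motion. Gwynne, Holden, Miller, and Sun showed that for $\kappa>8$ its correlation is $-\cos(4\pi/\kappa)$, by computing the exponent of a rare event. We give a short proof which involves only typical behavior. We count how often a chordal $\SLE_\kappa$ switches between the two sides of the boundary, first per Euclidean scale and then per scale of quantum length. Each count follows from one martingale and the law of large numbers. If the correlation is $-\cos\theta$, comparing the counts gives $\theta\cot\theta=(4\pi/\kappa)\cot(4\pi/\kappa)$, and this determines $\theta$.
\end{abstract}

\tableofcontents

\parindent 0pt
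\setlength{\parskip}{0.22cm plus1mm minus1mm}

\section{Introduction}

Let $\gamma\in(0,2)$ and let $h$ be a variant of the Gaussian free field (GFF) on a planar domain. The associated $\gamma$-Liouville quantum gravity (LQG) surface carries an area measure and a boundary length measure, obtained by regularizing $e^{\gamma h}$ and $e^{\gamma h/2}$ \cite{DS}. The \emph{peanosphere}, or \emph{mating of trees}, theorem of Duplantier, Miller, and Sheffield \cite{DMS} describes what happens when a suitable surface of this kind is explored by an independent space-filling Schramm--Loewner evolution \cite{Schramm,IG4} with parameter $\kappa'=16/\gamma^2$. The lengths of the left and right boundaries of the explored region evolve as a planar Brownian motion $(L,R)$.

Many decorated random planar maps are encoded by two-dimensional walks, and the correlation of $L$ and $R$ is what tells us which value of $\gamma$ belongs to a given model; see the survey \cite{GHS}. For $\kappa'\in(4,8]$ it was shown in \cite{DMS} to be $-\cos(4\pi/\kappa')$. The range $\kappa'>8$, which is needed for example for bipolar orientations \cite{KMSW}, was left open there and settled by Gwynne, Holden, Miller, and Sun \cite{GHMS}. Theirs is the only proof for this range that we know of, and it is the one cited in \cite{GHS} and in recent work such as \cite{HY}. It finds the exponent of the probability that $L$ and $R$ both stay above $-\delta$ for a unit of time. This takes three steps: an SLE estimate, moment estimates for the boundary measure, and a comparison of several embeddings of a quantum wedge conditionally on the rare event.

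In this paper we reprove the theorem of \cite{GHMS} without estimating any small probability. A chordal $\SLE_{\kappa'}$ in the upper half-plane covers the positive and negative half-lines in alternating stretches. The number of alternations between two given boundary points does not depend on how the curve is parameterized or on how the boundary is measured. It can therefore be read off from the Loewner chain, and also from $(L,R)$. In both descriptions it obeys a law of large numbers with an explicit constant. To compare the constants we need only the typical quantum length of $[0,\ep]$, which comes directly from the scaling of the GFF.

The idea of counting alternations in two ways is due to Curien \cite{Curien}. He applied it to an $\SLE_6$ exploration of a random half-plane triangulation, whose boundary lengths are governed by stable processes, and deduced under an unproved hypothesis that the limiting boundary measure has dimension $1/3$. We use the comparison in the opposite direction: the boundary measure is known, and we solve for the law of the boundary length process. Left-right crossings of SLE also appear as a topological invariant in \cite{Yearwood}, and a question about SLE is reduced to an expected logarithm for the boundary length process in \cite{GP}.

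\subsection{Main result}\label{sec:main}

Throughout the paper,
\[
\gamma\in(0,\sqrt2),\qquad \kappa'=\frac{16}{\gamma^2}>8,\qquad a=\frac4{\kappa'}=\frac{\gamma^2}{4}\in\Bigl(0,\frac12\Bigr).
\]
Let $(\C,h,0,\infty)$ be a $\gamma$-quantum cone and let $\eta$ be an independent whole-plane space-filling $\SLE_{\kappa'}$ from $\infty$ to $\infty$, as defined in \cite{DMS,IG4}. Write $\wt\eta$ for $\eta$ parameterized by quantum area, with $\wt\eta(0)=0$. Let $L_t$ and $R_t$ be the changes, since time $0$, in the quantum lengths of the left and right boundaries of $\wt\eta((-\infty,t])$, and set $Z=(L,R)$.

\begin{theorem}[\cite{GHMS}]\label{thm:main}
The Brownian motion $Z$ has correlation $-\cos(4\pi/\kappa')$. Moreover, let $(\bbH,\hw,0,\infty)$ be a $\frac32\gamma$-quantum wedge, and let $\wt\eta'$ be an independent chordal $\SLE_{\kappa'}$ from $0$ to $\infty$, parameterized by quantum area. Then the changes in the left and right quantum boundary lengths of $\bbH\setminus\wt\eta'([0,t])$ also form a Brownian motion with correlation $-\cos(4\pi/\kappa')$.
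\end{theorem}

Our proof uses no result of \cite{GHMS}. Its inputs are the standard facts on SLE and the GFF listed next, and the part of the mating-of-trees theorem which was known before the correlation was identified.

\subsection{Preliminaries}

\subsubsection{Schramm--Loewner evolution}\label{sec:sle}

Let $\eta'$ be a chordal $\SLE_{\kappa'}$ in $\bbH$ from $0$ to $\infty$, parameterized by capacity. Its driving function $W$ is $\sqrt{\kappa'}$ times a standard Brownian motion, and its Loewner maps satisfy $\partial_tg_t=2/(g_t-W_t)$. We use the following facts from \cite{RS,Lawler}. The curve is continuous, has Brownian scaling, is symmetric in law under reflection in the imaginary axis, and satisfies the conformal Markov property at stopping times. Since $\kappa'>8$, it visits the points of each half-line in order, each at its swallowing time. Thus
\[
\eta'([0,t])\cap\R=[-\ell_t,r_t],
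\]
where $\ell$ and $r$ are continuous, non-decreasing, unbounded, and positive for $t>0$.

Define $V_t^-\le W_t\le V_t^+$ by $g_t((-\infty,-\ell_t))=(-\infty,V_t^-)$ and $g_t((r_t,\infty))=(V_t^+,\infty)$. The processes $|V^\pm-W|/\sqrt{\kappa'}$ are Bessel processes of dimension $1+a>1$, and
\begin{equation}\label{eq:V}
V^\pm_t=\int_0^t\frac{2\,ds}{V_s^\pm-W_s};
\end{equation}
see \cite[Section 8.3]{LSW} with $\rho=0$. At the swallowing time of a positive point we have $\eta'=r$ and $V^+=W$, and similarly on the left. By continuity,
\begin{equation}\label{eq:supp}
\eta'=r\text{ and }V^+=W\text{ on }\supp(dr),\qquad
\eta'=-\ell\text{ and }V^-=W\text{ on }\supp(d\ell).
\end{equation}

\subsubsection{Quantum surfaces}\label{sec:lqg}

Put $Q=2/\gamma+\gamma/2$. A quantum surface is a domain with a field $h$, considered up to the coordinate changes $h\mapsto h\circ f+Q\log|f'|$ for conformal $f$. The boundary measure $\nu_h$ is locally determined by $h$, is preserved by coordinate changes, and satisfies $\nu_{h+C}=e^{\gamma C/2}\nu_h$ for constants $C$ \cite{DS}.

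We always take the $\frac32\gamma$-quantum wedge $(\bbH,\hw,0,\infty)$ in its circle average embedding \cite[Section 4.2]{DMS}. This loses nothing, since $\eta'$ is scale invariant and independent of $\hw$. Note that $\frac32\gamma<Q$. We need two properties of $\hw$.
\begin{enumerate}[(W1)]
\item On the unit half-disk, $\hw$ has the law of $h^F-\frac32\gamma\log|\cdot|$. Here $h^F$ is a free-boundary GFF on $\bbH$ with average zero on the unit semicircle.
\item The measure $\nu_\hw$ is locally finite, has no atoms, charges every interval, and gives infinite mass to each half-line. In particular,
\[
\varphi(x):=\nu_\hw([0,x])\quad\text{and}\quad\varphi_-(x):=\nu_\hw([-x,0])
\]
are increasing homeomorphisms of $[0,\infty)$.
\end{enumerate}

The following is contained in \cite[Theorem 1.9]{DMS}, in the published numbering, together with the construction of whole-plane space-filling SLE. See also \cite[Section 4]{GHS}.

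\begin{theorem}[Duplantier--Miller--Sheffield]\label{thm:dms}
The process $Z$ is a centered two-sided planar Brownian motion with $\Var L_t=\Var R_t=c|t|$ for some $c>0$. The surface parameterized by $\C\setminus\wt\eta((-\infty,0])$, with marked points $0$ and $\infty$, is a $\frac32\gamma$-quantum wedge. On this wedge, $\wt\eta|_{[0,\infty)}$ is an independent chordal $\SLE_{\kappa'}$ parameterized by quantum area.
\end{theorem}

Hence the boundary length process of the wedge in Theorem~\ref{thm:main} has the law of $Z|_{[0,\infty)}$, and the two assertions of that theorem are equivalent. From now on we work on the wedge, call its boundary length process $(L,R)$, and write the correlation as
\[
-\cos\theta,\qquad\theta\in[0,\pi].
\]
We must show that $\theta=\pi a$.

Write $\wt\eta'(t)=\eta'(s(t))$, where $s$ is an increasing homeomorphism of $[0,\infty)$. By definition, $R_t$ is the quantum length of the boundary arc of $\bbH\setminus\wt\eta'([0,t])$ from the tip to $r_{s(t)}$, minus $\varphi(r_{s(t)})$. The same holds for $L_t$ with $-\ell_{s(t)}$ and $\varphi_-(\ell_{s(t)})$.

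\subsection{Turning points}\label{sec:turning}

We now define the quantity to be counted, in a form which applies both to the curve and to the Brownian motion.

\begin{defn}
A \emph{staircase} is a pair $(\ell,r)$ of continuous, non-decreasing, unbounded functions on $[0,\infty)$, vanishing at $0$, such that no $t>0$ belongs to both $\supp(d\ell)$ and $\supp(dr)$. A number $x>0$ is a \emph{turning point} if $\ell$ is not constant on $\{t:r_t=x\}$. We write $N(x,y)$ for the number of turning points in $(x,y]$.
\end{defn}

The \emph{alternation times} of a staircase are $\tau_0=\inf\{t:r_t>1\}$ and
\[
\tau_{n+1}=\begin{cases}\inf\{t>\tau_n:\ell_t>\ell_{\tau_n}\},&n\text{ even},\\
\inf\{t>\tau_n:r_t>r_{\tau_n}\},&n\text{ odd}.\end{cases}
\]
They are finite and lie alternately in $\supp(dr)$ and $\supp(d\ell)$. These two closed sets do not meet in $(0,\infty)$, so $\tau_n$ increases strictly to $\infty$. As $\ell$ is constant on $[\tau_{2k},\tau_{2k+1}]$ and $r$ is constant on $[\tau_{2k+1},\tau_{2k+2}]$, the turning points in $(1,\infty)$ are exactly
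\begin{equation}\label{eq:turning}
r_{\tau_1}<r_{\tau_3}<r_{\tau_5}<\cdots,
\end{equation}
and they tend to $\infty$. Starting from level $x$ in place of $1$ shows that $N(x,y)<\infty$ for all $0<x<y$.

By \eqref{eq:supp}, the pair $(\ell,r)$ of Section~\ref{sec:sle} is a staircase. Its Brownian counterpart is
\[
\wh\ell_t=-\min_{[0,t]}L,\qquad \wh r_t=-\min_{[0,t]}R .
\]
Objects attached to this second pair will carry a hat.

\begin{lemma}\label{lem:same}
Almost surely $(\wh\ell,\wh r)$ is a staircase, and $N(x,y)=\wh N(\varphi(x),\varphi(y))$ for all $0<x<y$. In particular $\theta\neq\pi$.
\end{lemma}

\begin{proof}
For $u\le t$ we have $R_u\ge-\varphi(r_{s(u)})\ge-\varphi(r_{s(t)})$. Both inequalities are equalities when $u$ is the time at which $\wt\eta'$ first reaches $r_{s(t)}$, since the arc in the definition of $R_u$ is then a single point. So $\wh r=\varphi\circ r\circ s$, and likewise $\wh\ell=\varphi_-\circ\ell\circ s$. Since $\varphi$, $\varphi_-$ and $s$ are increasing homeomorphisms, $(\wh\ell,\wh r)$ is a staircase, and its turning points are the images under $\varphi$ of those of $(\ell,r)$. If $\theta=\pi$ then $L=R$ and $\wh\ell=\wh r$, which is impossible for a staircase.
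\end{proof}

Both counts will be obtained from the next lemma.

\begin{lemma}\label{lem:lln}
Let $(\ell,r)$ be any random staircase and let $D$ be a continuous process. Assume that
\begin{enumerate}[(i)]
\item the law of $\bigl(\lambda^{-1}(\ell_{\lambda^2t},r_{\lambda^2t},D_{\lambda^2t})\bigr)_{t\ge0}$ does not depend on $\lambda>0$;
\item the variables $D_{\tau_0},\,D_{\tau_1}/D_{\tau_0},\,D_{\tau_2}/D_{\tau_1},\dots$ are positive and i.i.d.;
\item $\log D_{\tau_0}$ is integrable, with mean $m$.
\end{enumerate}
Then, as $\ep\to0$, we have $N(\ep,1)\to\infty$ and $\log\ep^{-1}/N(\ep,1)\to2m$ in probability.
\end{lemma}

\begin{proof}
For $x\ge1$, define $\sigma(x)$ in the same way as $\tau_1$, but starting from $\inf\{t:r_t>x\}$ in place of $\tau_0$. If $N(1,x)=k$, then $r_{\tau_{2k}}\le x<r_{\tau_{2k+1}}$ by \eqref{eq:turning}. The starting time then lies in $[\tau_{2k},\tau_{2k+1})$, and therefore $\sigma(x)=\tau_{2k+1}$. Since $N(1,x)\to\infty$, the strong law of large numbers gives
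\[
\frac{\log D_{\sigma(x)}}{N(1,x)}\longrightarrow 2m\quad\text{a.s.\ as }x\to\infty .
\]
By (i), $D_{\sigma(x)}\eqD xD_{\tau_1}$, so $\log D_{\sigma(x)}/\log x\to1$ in probability. Dividing, we get $\log x/N(1,x)\to2m$ in probability. Finally, $N(\ep,1)\eqD N(1,\ep^{-1})$ by (i).
\end{proof}

\subsection{Outline}

In Section~\ref{sec:euclid} we apply Lemma~\ref{lem:lln} to the SLE staircase and find $m=\pi a\cot(\pi a)/(1-2a)$. In Section~\ref{sec:quantum} we apply it to the Brownian staircase and find $m=\theta\cot\theta$. In Section~\ref{sec:conclusion} we check that $\varphi(\ep)$ is typically $\ep^{1-2a+o(1)}$, so that Lemma~\ref{lem:same} forces $\theta\cot\theta=\pi a\cot(\pi a)$.

\section{Euclidean rate of turning points}\label{sec:euclid}

This section concerns only the curve $\eta'$. Its goal is the following.

\begin{proposition}\label{prop:euclid}
As $\ep\to0$,
\[
\frac{\log\ep^{-1}}{N(\ep,1)}\longrightarrow\frac{2\pi a\cot(\pi a)}{1-2a}\quad\text{in probability.}
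\]
\end{proposition}

We take $D_t=V_t^+-V_t^-$, which is positive for $t>0$ by \eqref{eq:V}. The ratio process $U$ in the next proof is the one used for $\SLE_6$ in \cite[Section 3.3]{Curien}.

\begin{lemma}\label{lem:sle-mean}
The variable $\log D_{\tau_0}$ is non-negative, with mean $\pi a\cot(\pi a)/(1-2a)$.
\end{lemma}

\begin{proof}
Almost surely, $\tau_0$ is the swallowing time of $1$. For $t\le\tau_0$ set
\[
X_t=W_t-V_t^-,\qquad Y_t=g_t(1)-W_t,\qquad S_t=X_t+Y_t,\qquad U_t=X_t/S_t .
\]
Then $(S_0,U_0)=(1,0)$, $(S_{\tau_0},U_{\tau_0})=(D_{\tau_0},1)$, and $U_t\in[0,1)$ for $t<\tau_0$. By \eqref{eq:V} and the Loewner equation, $dX=2\,dt/X+dW$ and $dY=2\,dt/Y-dW$. Hence $S$ is increasing, $d\log S=2\,dt/(XY)$, and
\begin{equation}\label{eq:U}
dU=\frac{dW}{S}+(1-2U)\,d\log S,\qquad d\langle U\rangle=\frac2a\,U(1-U)\,d\log S .
\end{equation}
Let $w(u)=u(1-u)$, and define $G$ on $[0,1]$ by
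\[
G(u)=a\iint_{0<y<x<u}w(x)^{-a}\,w(y)^{a-1}\,dy\,dx .
\]
This function is increasing, bounded and continuous. It is smooth on $[0,1)$, including at $0$, because $G'(u)=a(1-u)^{-a}\int_0^1v^{a-1}(1-uv)^{a-1}\,dv$. The identity $(w^aG')'=aw^{a-1}$ can be written as
\[
\tfrac1a\,u(1-u)G''(u)+(1-2u)G'(u)=1 .
\]
So \eqref{eq:U} and It\^o's formula give
\[
G(U_t)-\log S_t=\int_0^t\frac{G'(U)}{S}\,dW,\qquad t<\tau_0 .
\]
Up to the time $T_k=k\wedge\inf\{t:U_t\ge1-1/k\}$ the integrand is bounded, so $\E\log S_{T_k}=\E G(U_{T_k})$. As $k\to\infty$ we have $T_k\uparrow\tau_0$. Monotone convergence on the left and bounded convergence on the right yield $\E\log D_{\tau_0}=G(1)$.

The integrand defining $G(1)$ is invariant under $(x,y)\mapsto(1-x,1-y)$, which exchanges $\{y<x\}$ and $\{y>x\}$. Thus $G(1)$ is half of the integral over the unit square, which is a product of two beta integrals. By Euler's reflection formula,
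\[
G(1)=\frac a2\cdot\frac{\Gamma(1-a)^2}{\Gamma(2-2a)}\cdot\frac{\Gamma(a)^2}{\Gamma(2a)}
=\frac a2\cdot\frac{\pi^2}{\sin^2(\pi a)}\cdot\frac{\sin(2\pi a)}{\pi(1-2a)}
=\frac{\pi a\cot(\pi a)}{1-2a}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:euclid}]
We verify the hypotheses of Lemma~\ref{lem:lln}. Hypothesis (i) is SLE scaling, and (iii) is Lemma~\ref{lem:sle-mean}.

For (ii), let $n$ be odd, so that $V^-_{\tau_n}=W_{\tau_n}$ by \eqref{eq:supp}. The map $g_{\tau_n}-W_{\tau_n}$ sends the unvisited parts of the two half-lines onto $(-\infty,0)$ and $(D_{\tau_n},\infty)$. It sends the rest of the curve to an $\SLE_{\kappa'}$ independent of the past. The time $\tau_{n+1}-\tau_n$ is the time at which this new curve passes the point $D_{\tau_n}$. At that time the unvisited half-lines of the two curves correspond to each other, so by composing Loewner maps we see that $D_{\tau_{n+1}}$ equals the value of $D$ for the new curve. By scaling, $D_{\tau_{n+1}}/D_{\tau_n}$ is independent of $\eta'|_{[0,\tau_n]}$ and has the law of $D_{\tau_0}$. For even $n$ the same holds by reflection symmetry.
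\end{proof}

\begin{remark}
At $\kappa'=6$ the expression in Lemma~\ref{lem:sle-mean} equals $2\pi/\sqrt3$. Since capacity scales as length squared, this agrees with the rate $4\pi/\sqrt3$ found in \cite[Section 3.3]{Curien}.
\end{remark}

\section{The quantum rate}\label{sec:quantum}

We now carry out the same count for $(L,R)$. Recall from Lemma~\ref{lem:same} that $(\wh\ell,\wh r)$ is a staircase and that $\theta\in[0,\pi)$. At $\theta=0$ we read $\theta\cot\theta$ as $1$.

\begin{proposition}\label{prop:quantum}
As $\ep\to0$,
\[
\frac{\log\ep^{-1}}{\wh N(\ep,1)}\longrightarrow2\theta\cot\theta\quad\text{in probability.}
\]
\end{proposition}

We take $\wh D=(L+\wh\ell\,)+(R+\wh r\,)$. The first summand vanishes on $\supp(d\wh\ell\,)$ and the second on $\supp(d\wh r\,)$. Also $\wh D_{\wh\tau_n}>0$ a.s. Indeed, on the event that both summands vanish at $\wh\tau_n$, the strong Markov property shows that $\wh\ell$ and $\wh r$ both increase immediately afterwards, and this cannot happen for a staircase.

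The martingale in the next proof is of a kind familiar from the study of obliquely reflected Brownian motion in a wedge \cite{VW}.

\begin{lemma}\label{lem:bm-mean}
The variable $\log\wh D_{\wh\tau_0}$ is integrable, with mean $\theta\cot\theta$.
\end{lemma}

\begin{proof}
Write $T=\wh\tau_0$, which is a.s.\ the first time that $R$ hits $-1$. If $\theta=0$, then $L=-R$ and $\wh D_T=1+\max_{[0,T]}R$. By gambler's ruin, $\P[\wh D_T>x]=1/x$ for $x\ge1$, so $\E\log\wh D_T=1$.

Now let $0<\theta<\pi$. The complex martingale $B=R+e^{i\theta}L$ satisfies
\[
\langle B,B\rangle_t=ct\,(1-2e^{i\theta}\cos\theta+e^{2i\theta})=0 .
\]
For $t\le T$, put
\[
\zeta_t=1+B_t+e^{i\theta}\wh\ell_t=(1+R_t)+e^{i\theta}(L_t+\wh\ell_t).
\]
This process goes from $\zeta_0=1$ to $\zeta_T=e^{i\theta}\wh D_T$ without vanishing, and $\Theta:=\arg\zeta$ stays in $[0,\theta]$. On $\supp(d\wh\ell\,)$, $\zeta$ is real and positive. By It\^o's formula,
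\begin{equation}\label{eq:log}
\log\zeta_t=M_t+e^{i\theta}A_t,\qquad M_t=\int_0^t\frac{dB}{\zeta},\qquad A_t=\int_0^t\frac{d\wh\ell}{\zeta}\in\R .
\end{equation}
We claim that the local martingale $M$ is bounded in $L^2$. We have $\Theta=\Im M+A\sin\theta$ and $\Theta\,dA=0$. Thus $\Theta^2-\langle\Im M\rangle$ is a local martingale, and localization gives $\E\langle\Im M\rangle_T\le\theta^2$. Moreover $\langle\Re M\rangle=\langle\Im M\rangle$, because $\langle M,M\rangle=0$. This proves the claim.

In particular $M_T$ is integrable with mean zero. Multiply \eqref{eq:log} at time $T$ by $e^{-i\theta}$ and take imaginary parts to obtain
\[
\theta\cos\theta-\sin\theta\,\log\wh D_T=\Im\bigl(e^{-i\theta}M_T\bigr).
\]
Taking expectations finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quantum}]
Again we apply Lemma~\ref{lem:lln}. Hypothesis (i) is Brownian scaling, and (iii) is Lemma~\ref{lem:bm-mean}.

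For (ii), let $n$ be odd. At time $\wh\tau_n$, the process $L$ is at its running minimum, while $R$ is at height $\wh D_{\wh\tau_n}$ above its own. The increments of $(L,R)$ after $\wh\tau_n$ form a new copy of $(L,R)$, independent of the past. The time $\wh\tau_{n+1}-\wh\tau_n$ is the time at which the second coordinate of this copy first goes below $-\wh D_{\wh\tau_n}$. By then both running minima of $(L,R)$ are attained after $\wh\tau_n$, so $\wh D_{\wh\tau_{n+1}}$ equals the value of $\wh D$ for the copy. By scaling, $\wh D_{\wh\tau_{n+1}}/\wh D_{\wh\tau_n}$ is independent of the past and has the law of $\wh D_{\wh\tau_0}$. For even $n$, use $(L,R)\eqD(R,L)$.
\end{proof}

\section{Conclusion of the proof}\label{sec:conclusion}

It remains to convert Euclidean scales into scales of quantum length.

\begin{lemma}\label{lem:length}
As $\ep\to0$, $\log\varphi(\ep)/\log\ep\to1-2a$ in probability.
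\end{lemma}

\begin{proof}
By (W1) we may replace $\hw$ by $h:=h^F-\frac32\gamma\log|\cdot|$. The average $h_\ep(0)$ of $h$ over the semicircle of radius $\ep$ about $0$ is Gaussian, with mean $\frac32\gamma\log\ep^{-1}$ and variance $2\log\ep^{-1}$. Hence $h_\ep(0)/\log\ep\to-\frac32\gamma$ in probability.

The free-boundary GFF is scale invariant modulo additive constants, so the field $h^\ep:=h(\ep\,\cdot)-h_\ep(0)$ has the same law as $h$. The coordinate change $z\mapsto\ep z$ gives
\[
\nu_h([0,\ep])=\ep^{\gamma Q/2}\,e^{\gamma h_\ep(0)/2}\,\nu_{h^\ep}([0,1]).
\]
The last factor is a.s.\ positive and finite, and its law does not depend on $\ep$. Therefore $\log\nu_h([0,\ep])/\log\ep$ converges in probability to $\frac\gamma2(Q-\frac32\gamma)=1-\frac{\gamma^2}2=1-2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta=1-2a>0$ and fix $\delta\in(0,\beta)$. By Lemma~\ref{lem:length}, with probability tending to $1$ as $\ep\to0$,
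\[
\wh N(\ep^{\beta-\delta},1)\le\wh N(\varphi(\ep),1)\le\wh N(\ep^{\beta+\delta},1).
\]
Applying Proposition~\ref{prop:quantum} to the two outer terms, and then letting $\delta\to0$, we find that
\begin{equation}\label{eq:compare}
\frac{\log\ep^{-1}}{\wh N(\varphi(\ep),1)}\longrightarrow\frac{2\theta\cot\theta}{1-2a}\quad\text{in probability.}
\end{equation}
By Lemma~\ref{lem:same}, $N(\ep,1)=\wh N(\varphi(\ep),\varphi(1))$. This differs from $\wh N(\varphi(\ep),1)$ by at most the number of Brownian turning points between $1$ and $\varphi(1)$, which is finite and does not depend on $\ep$. Since $N(\ep,1)\to\infty$, the limits in \eqref{eq:compare} and Proposition~\ref{prop:euclid} coincide. That is,
\[
\theta\cot\theta=\pi a\cot(\pi a).
\]
The function $x\cot x$ is continuous on $[0,\pi)$ and has derivative $(\sin x\cos x-x)/\sin^2x<0$ on $(0,\pi)$, so it is injective. Hence $\theta=\pi a=4\pi/\kappa'$. By Theorem~\ref{thm:dms}, this proves the assertions for both the wedge and the cone.
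\end{proof}

\end{document}
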